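# The Outer Automorphism Groups of Leavitt Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the outer automorphism group of the Leavitt algebra $L_K(1,n)$ is acylindrically hyperbolic, for every $n\ge2$ and every infinite field $K$. The same holds for the subgroup of $\operatorname{Out}(\mathcal O_n)$ given by the automorphisms which preserve the dense Leavitt algebra. In particular, these groups are not simple, and every countable group embeds in one of their quotients. For $n=2$ we also show that the linear and the diagonal-preserving outer automorphisms generate an amalgamated free product.

**MSC 2020:** 16S88, 46L40, 20F67

## 1. Introduction

This paper concerns the group of *all* automorphisms of a Leavitt algebra. We first explain where the problem comes from.

Cuntz [Cu] proposed to study $\operatorname{Aut}(\mathcal O_n)$ by analogy with semisimple Lie groups, through a maximal torus and its Weyl group. The Weyl group is represented by polynomial automorphisms, which were investigated in [CS, CHS]. Johansen, Sørensen and Szymański [JSS] carried this theory over to Leavitt path algebras and described the induced dynamics by asynchronous transducers. Transducers also describe the automorphisms of the Higman–Thompson groups [BCMNO], and the corresponding outer groups are $C^*$-simple [BLT].

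All of this depends on the diagonal being preserved. Families of other automorphisms are constructed in [KN, NSV], and graded isomorphisms are analyzed in [BD]. However, we know of no earlier structure theorem for the full outer automorphism group of a Leavitt algebra. At the level of $C^*$-algebras, $\operatorname{Out}(\mathcal O_n)$ was recently shown to be simple [Si].

We show that the algebraic situation is the opposite. **The group $\operatorname{Out}(L_K(1,n))$ is acylindrically hyperbolic** (Theorem 6.3), and so is the algebraic part of $\operatorname{Out}(\mathcal O_n)$ (Theorem 6.5). Thus these groups have non-trivial free normal subgroups, are SQ-universal, and have no infinite simple subnormal subgroups. This is a counterpart of the theorem of Cantat and Lamy on the plane Cremona group [CL]. For $n=2$ we also determine all relations between linear and diagonal-preserving automorphisms (Theorem 7.1). The answer resembles the Jung–van der Kulk theorem.

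No generating set of the automorphism group is available, and we do not provide one. Instead, we attach to an arbitrary automorphism a canonical bimodule over the free algebra, a linear analogue of the minimal transducer of [GNS]. From these bimodules we construct projections satisfying the axioms of Bestvina, Bromberg and Fujiwara [BBF]. The commuting operators of Section 3 are modelled on the support algebras of quantum cellular automata [SW, GNVW], and the automorphism of Section 4 on the kicked Ising chain. We treat only graphs with one vertex, and we do not address the invertibility criterion asked for in [JSS]. Two examples close the paper.

## 2. Preliminaries

### 2.1. The Leavitt algebra and the free algebra

Fix $n\ge2$ and a field $K$. The algebra $L=L_K(1,n)$ has generators $x_i,x_i^*$, $1\le i\le n$, and relations $x_i^*x_j=\delta_{ij}$, $\sum x_ix_i^*=1$. Its centre is $K$. Automorphisms are $K$-linear, and $\operatorname{Out}(L)$ is their group modulo conjugations by units.

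Let $X=\operatorname{span}\{x_i\}$, let $T\subset L$ be the free algebra on $X$, and put $J=XT$. Each $a\in L$ satisfies $a=\sum_{|\mu|=k}(a\mu)\mu^*$, and $aJ^k\subset T$ for large $k$. Hence $L=\varinjlim\operatorname{Hom}_T(J^k,T)$, and non-zero elements of $T$ act injectively on $L$ from the left. Also, $L$ is the increasing union of the free left $T$-modules $TX^{*k}$, so it is flat.

Submodules of free $T$-modules are free. A submodule of finite codimension $c$ in $T^r$ has rank $r+(n-1)c$ [Co, Le].

We identify $\operatorname{End}(X)$ with $\operatorname{span}\{x_ix_j^*\}$. Its diagonal subalgebra $A$ is spanned by the $P_k=x_kx_k^*$. Each $g\in GL(X)$ gives a *linear* automorphism $\beta_g$ of $L$. The scalars give the gauge group $\Gamma$.

A *head operator* is a right $T$-linear map $J\to J$, that is, an element $a\in L$ with $aJ\subset J$. A *tail operator* is a left $T$-linear map $b\colon J\to J$. They have unique finite expansions over words,
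$$a=\sum_\mu\mu\,a_\mu,\qquad b(tx)=\sum_\nu t\,b_\nu(x)\,\nu\quad(t\in T,\ x\in X),$$
with coefficients $a_\mu,b_\nu\in\operatorname{End}(X)$. An operator is *trivial* if all its coefficients are scalar. It is *of type* $B$ if they all lie in the subalgebra $B$.

**Lemma 2.1.** *A head and a tail operator of the same commutative type commute. If non-trivial $a$ and $b$ commute, and $\mu,\nu$ are longest words with $a_\mu,b_\nu$ non-scalar, then $[a_\mu,b_\nu]=0$.*

*Proof.* The commutator vanishes on $J^2$ and sends $x\in X$ to $\sum\mu\,[a_\mu,b_\nu](x)\,\nu$. For the second claim, take the terms of top degree. ∎

For a word $\nu$ of length $k$, let $\tau_\nu$ be the projection of $J^k=\bigoplus_{|\mu|=k}T\mu$ onto $T\nu$.

**Lemma 2.2.** *If $\alpha\in\operatorname{Aut}(L)$ satisfies $\alpha(T)=T$ and $\alpha(A)\subset TA$, then $\alpha$ is linear and given by a monomial matrix.*

*Proof.* The ideal $\alpha(J)$ has codimension one and $\alpha(J)L=L$. So it contains a power of $J$, and equals $J$. Put $f=\alpha(x_j)$. By Lemma 2.1, each $\tau_{x_k}$ preserves $fT=\alpha(P_j)J$. Comparing degrees gives $\tau_{x_k}(f)\in Kf$, so $f\in Tx_k$ for some $k$. As $f$ is irreducible in $T$, we get $f\in Kx_k$. ∎

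### 2.2. Projections and hyperbolic spaces

A loxodromic element $k$ of a group acting on a hyperbolic space is *WPD* if, for each point $o$ and $\varepsilon>0$, there is $j$ such that only finitely many elements move both $k^{-j}o$ and $k^jo$ by at most $\varepsilon$. A group is *acylindrically hyperbolic* if and only if it is not virtually cyclic and has an action with such an element [Os, Theorem 1.2].

**Theorem 2.3** ([BBF, Theorems A and B]). *Consider a family of copies of $\mathbb R$, with non-empty sets $\pi_\gamma(\delta)\subset\gamma$ for $\gamma\ne\delta$. Put $d_\gamma(\delta,\delta')=\operatorname{diam}(\pi_\gamma(\delta)\cup\pi_\gamma(\delta'))$. Suppose that for some $\xi$:*

- **(P0)** *$\operatorname{diam}\pi_\gamma(\delta)\le\xi$;*
- **(P1)** *$\min\{d_\gamma(\delta,\eta),d_\delta(\gamma,\eta)\}\le\xi$ for distinct $\gamma,\delta,\eta$;*
- **(P2)** *for all $\delta,\delta'$, only finitely many $\gamma$ have $d_\gamma(\delta,\delta')>\xi$.*

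*Then the lines embed as geodesics in a quasi-tree, with uniformly bounded nearest point projections between distinct lines. The construction is equivariant for any group preserving the data.*

## 3. Heads and tails

A *model* is a subalgebra $Y=\alpha(T)$ with $\alpha\in\operatorname{Aut}(L)$. We put $X_Y=\alpha(X)$ and $J_Y=\alpha(J)$, and transfer the notions of Section 2.1 by $\alpha$. We write $Y\approx Z$ if the two models are conjugate by a unit. The group $\operatorname{Out}(L)$ acts on the equivalence classes.

A *$Z$-lattice* is a finitely generated right $Z$-submodule $M\subset L$ with $ML=L$. It contains a power of $J_Z$, and any two $Z$-lattices differ by finite-dimensional modules killed by a power of $J_Z$.

### 3.1. The bimodule of a pair of models

**Proposition 3.1.** *For all models $Y,Z$ there is $c$ with $YJ_Z^c\subset Z$.*

*Proof.* We may take $Z=T$. Let $Q$ be a finite quotient of the free group on the $x_i$. Regard $F=K[Q]$ as a right $T$-module, and put $H=F\otimes_TL$. Then $H$ is the increasing union of the finite-dimensional $T$-submodules $H_k=F\otimes_TTX^{*k}$, with $H_0=F$. In particular, $H$ contains no copy of $L$.

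Choose $k$ with $XJ_Y^k\subset Y$. Let $N$ be the quotient of the free $Y$-module $F\otimes_KY$ by the relations $fx_i\otimes\nu-f\otimes x_i\nu$, where $\nu$ is a $Y$-word of length $k$. Then $N\otimes_YL=H$. The degrees of these relations are bounded by a number $r$ independent of $Q$.

Order the monomials by degree and then lexicographically. Reduce the relations, without raising degrees, until no leading monomial is a prefix of another. The monomials having none of these as a prefix then form a basis of $N$. If one of them had degree $r$, it would generate a free submodule, and flatness would give a copy of $L$ in $H$. So $N$ is spanned by monomials of degree less than $r$. Hence $FY\subset H_c$ in $H$, with $c$ independent of $Q$, and $FYJ^c\subset F$.

If $YJ^c\not\subset T$, then $YJ^c$ contains an element $e=\sum t_ix_i^*\notin T$ with $t_i\in T$. Since $Fe\subset F$, the elements $t_ix_i^{-1}$ coincide in every $K[Q]$. By residual finiteness they coincide in the free group algebra. This forces $t_i=tx_i$ for some $t\in T$. Thus $e=t$, a contradiction. ∎

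**Proposition 3.2.** *There is a largest $Z$-lattice $M_{YZ}$ with $YM_{YZ}\subset M_{YZ}$. It is free over $Z$, and the following hold.*

1. *$M_{YY}=Y$, and multiplication embeds $M_{WY}\otimes_YM_{YZ}$ as a lattice in $M_{WZ}$.*
2. *If $l\in L$ and $J_Yl\subset M_{YZ}$, then $l\in M_{YZ}$.*
3. *For large $k$, we have $J_Y^kM_{YZ}\subset M_{YZ}J_Z$ and $M_{YZ}J_Z^k\subset J_YM_{YZ}$.*
4. *If $Y\not\approx Z$, then $M_{YZ}M_{ZY}\subset J_Y$.*

*Proof.* By Proposition 3.1, $M_0=YJ_Z^c\subset Z$ is a free $Y$-invariant lattice. Let $M\supset M_0$ be a $Y$-invariant lattice. Some non-zero $t\in Y$ kills the finite-dimensional module $M/M_0$, so $M\cong tM\subset M_0$ is free. The rank formula bounds $\dim M/M_0$ by the rank of $M_0$. Hence a largest $M$ exists.

The rank formula also gives $M_{YY}=Y$. A basis of a free lattice is a basis of the right $L$-module $L$, and (1) follows. For (2), the lattice $M_{YZ}+lZ$ is $Y$-invariant. For (3), the $Y$-lattice $M_{YZ}J_ZM_{ZY}$ contains some $J_Y^k$; multiply by $M_{YZ}$. The other inclusion holds because $J_YM_{YZ}$ is a lattice.

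The ideal $M_{YZ}M_{ZY}$ contains a power of $J_Y$. If it is not contained in $J_Y$, it equals $Y$, and both factors have rank one. Then $M_{YZ}=wZ$ and $M_{ZY}=w^{-1}Y$ for a unit $w$, so $Y=wZw^{-1}$. ∎

Writing $l=\sum y_i(y_i^*l)$ in the generators of $Y$, we obtain from (2) that
$$\operatorname{End}(X_Y)\,l\subset M_{YZ}\quad\Longrightarrow\quad l\in J_YM_{YZ}.\tag{3.1}$$

### 3.2. Symmetry

The $M_{YZ}$ are the morphism spaces of a category. For each pair $(Y,Z)$ we recover $L$ as $\varinjlim\operatorname{Hom}_Z(J_Z^k,M_{YZ})$, and multiplication is composition of right linear maps. Using left linear maps instead, written on the right, put
$$L^\circ_{YZ}=\varinjlim\operatorname{Hom}_Y(J_Y^k,M_{YZ})\supset M_{YZ}.$$
An element of $L^\circ_{YZ}$ maps $M_{WY}J_Y^k=M_{WY}\otimes_YJ_Y^k$ into $M_{WZ}$. By Proposition 3.2(3), these spaces therefore compose associatively.

The mirror image of Proposition 3.2(2) also holds: if $l\in L^\circ_{YZ}$ and $lJ_Z\subset M_{YZ}$, then $l\in M_{YZ}$. Indeed, by induction on $k$ we may assume $J_Yl\subset M_{YZ}$. The map $j\mapsto lj$ on $J_Z$ is multiplication by some $l'\in L$, and $tl'=tl$ for $t\in J_Y$. Thus $l'\in M_{YZ}$ and $l=l'$.

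Consequently Lemmas 3.4 and 3.5 below have mirror images. They are obtained by reversing all products and replacing $L$ by $L^\circ$.

### 3.3. Transport and commutation

**Definition 3.3.** A *head of $Z$ at $Y$* is a head operator $a$ of $Y$ with $aM_{YZ}\subset M_{YZ}$. A *tail of $Z$ at $Y$* is a tail operator $b\in L^\circ_{YY}$ with $M_{ZY}b\subset M_{ZY}$.

These notions depend only on the class of $Z$. If $Z\approx Y$, all heads and tails are trivial.

**Lemma 3.4.** *Let $Y\not\approx Z$, and let $a\in L$ satisfy $aM_{ZY}M_{YZ}\subset Z$, as every head operator of $Z$ does. Let $m\in M_{ZY}$ and $p\in M_{YZ}$.*

1. *If $pam$ is a head operator of $Y$, then it is a head of $Z$ at $Y$. It is also a head at $Y$ of every $W$ with $aM_{ZW}\subset M_{ZW}$.*
2. *If $amJ_Y\subset M_{ZY}$ and $am\notin M_{ZY}$, then $pam$ is a head operator for all $p$, and is non-trivial for some $p$. Such an $m$ exists whenever $aM_{ZY}\not\subset M_{ZY}$.*

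*Proof.* For (1), we have $pamM_{YZ}\subset pZ$ and $pamM_{YW}\subset paM_{ZW}\subset M_{YW}$.

For (2), we have $pamJ_Y\subset M_{YZ}M_{ZY}\subset J_Y$. If $M_{YZ}am\subset Y$, then $J_Z^kam\subset M_{ZY}$ for large $k$, and so $am\in M_{ZY}$. To find $m$, start from $m_0$ with $am_0\notin M_{ZY}$ and append a longest $Y$-word which preserves this property. ∎

A head $pam$ is *sharp* if $a$ is a head operator of $Z$ and $m$ lies in
$$\Sigma=\{m\in M_{ZY}:mJ_Y\subset J_ZM_{ZY}\}.$$
Symmetrically, a *sharp tail* has the form $mbp$, where $b$ is a tail operator of $Z$, $p\in M_{ZY}$, $m\in M_{YZ}$ and $J_Ym\subset M_{YZ}J_Z$.

**Lemma 3.5.** *Let $Y\not\approx Z$. A sharp head of $Z$ at $Y$ commutes with every tail of $Z$ at $Y$. If a set $\mathcal G$ generates the algebra $\operatorname{End}(X_Z)$, then some sharp head $pam$ with $a\in\mathcal G$ is non-trivial.*

*Proof.* Let $b$ be a tail and $j\in J_Y$. Write $mj=\sum z_im_i$ with $z_i\in J_Z$ and $m_i\in M_{ZY}$. Then
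$$(pamj)b=p\sum(az_i)(m_ib)=pa\big((mj)b\big)=pam(jb).$$
If the second claim fails, Lemma 3.4 gives $a\Sigma\subset M_{ZY}$, hence $a\Sigma\subset\Sigma$, for all $a\in\mathcal G$. By (3.1), $\Sigma\subset J_ZM_{ZY}$. This is impossible, because $M_{ZY}/J_ZM_{ZY}$ is non-zero and is killed by a power of $J_Y$. ∎

## 4. Axes

**Standing Assumption.** From here through Proposition 6.2, $K$ is algebraically closed.

For $q\in K^\times$ put $d=\sum q^kP_k$. The formula $\theta(x_k)=x_kd^k$ defines an automorphism fixing $A$ pointwise; its inverse uses $q^{-1}$. Choose $q$ and $g\in GL(X)$ so that:

- **(G1)** $q^s\ne1$ for $0<s<n^2$;
- **(G2)** $g$, $g^{-1}$, $gd^sg^{-1}$ and $g^{-1}d^sg$ have no zero entries, for $0<|s|<n$;
- **(G3)** no non-scalar element of $A$ commutes with a non-scalar element of $g^{-1}Ag$.

It suffices to test (G3) on idempotents, so these conditions define a non-empty Zariski open set. Put
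$$h=\theta\beta_g,\qquad T_i=h^i(T),\qquad X_i=h^i(X),\qquad A_i=h^i(A).$$
In subscripts we abbreviate $T_i$ to $i$. The space $X_1$ has the basis $y_k=x_kd^k$, and
$$y_kx_l=q^{kl}x_kx_l,\qquad y_ky_l=q^{kl}x_ky_l.\tag{4.1}$$
The algebra $\operatorname{End}(X_i)$ contains both $A_{i-1}$ and $A_i$. By (G2), it is spanned by $A_{i-1}A_i$.

An *axis* is a translate under $\operatorname{Out}(L)$ of the sequence $\gamma$ of classes of the $T_i$. Reversing the numbering replaces $q,g$ by their inverses and preserves (G1)–(G3). So the results below apply to every axis, numbered in either direction.

**Lemma 4.1.** *For $s\ge1$ we have $M_{s0}=J_0^s$ and $M_{0s}=J_s^s$. Each $v\in A_0$ is a head of $T_s$ at $T_0$. Acting on the last letter, it is also a tail of $T_s$ at $T_0$.*

*Proof.* By (4.1) and induction, $J_0^s=X_{s-1}J_0^{s-1}$ is invariant under $T_s$ and under $A_{s-1}$. By Proposition 3.2(3), it is maximal provided that $X_sl\subset J_0^s$ implies $l\in J_0^s$.

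Since $d,\dots,d^n$ span $A$, the hypothesis gives $A_{s-1}l\subset J_0^{s-1}$. For $s=1$ this forces $l\in J_0$. For $s>1$, multiply by $A_{s-2}$ and use induction and (3.1).

Reversing the axis gives $M_{0s}=J_s^s$ and its invariance under $A_0$. Finally, the tail operator defined by $v$ commutes with $T_0A\supset T_1$ on $M_{10}=J_0$. So it preserves $M_{10}$, and hence $M_{s0}=M_{s1}M_{10}$. ∎

Thus $M_{ij}$ has rank $n^{|i-j|}$. The $T_i$ are therefore pairwise inequivalent, and adjacency on an axis is intrinsic.

Call a head of type $A_i$ *full* if every tail operator commuting with it has type $A_i$.

**Lemma 4.2.** *If $W$ has a head $a$ at $T_1$ which is not of type $A_0$, then it has a full head of type $A_0$ at $T_0$. The latter is sharp if $a$ is.*

*Proof.* Write $a=\sum t_{ij}y_iy_j^*$ with $t_{ij}\in T_1$. Fix $j$ such that $t_{ij}\ne0$ for some $i\ne j$. By (4.1),
$$e=y_1ax_j=\sum_i(y_1t_{ij}x_i)\,d^{\,i-j},$$
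where $y_1t_{ij}x_i$ lies in $T_0x_i$ and vanishes only if $t_{ij}$ does. By Lemma 3.4, $e$ is a head of $W$ at $T_0$. Sharpness is inherited, since $x_jJ_0\subset J_1M_{10}$.

Each non-scalar coefficient of $e$ has distinct eigenvalues, by (G1). If $b$ commutes with $e$, then so does the operator obtained by deleting the diagonal parts of the coefficients of $b$. By Lemma 2.1, that operator is zero. ∎

Let $I^+(W)$ be the set of $i$ such that all heads of $W$ at $T_i$ have type $A_i$. Define $I^-(W)$ likewise with $A_{i-1}$. We say that $W$ is *ahead of* $T_i$ if $W\not\approx T_i$ and all its heads and tails at $T_i$ have type $A_i$. We define *behind* in the same way with $A_{i-1}$.

**Lemma 4.3.** *For every model $W$ the following hold.*

1. *$I^+(W)$ is closed downwards and $I^-(W)$ is closed upwards. Both contain $i$ if and only if $W\approx T_i$.*
2. *For each $i$, we have $i-1\in I^+(W)$ or $i+1\in I^-(W)$.*
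3. *If $i+2\in I^+(W)$, then $W$ is ahead of $T_i$. If $i-2\in I^-(W)$, then $W$ is behind $T_i$.*

*Proof.* If $i+1\notin I^-(W)$, Lemma 4.2 gives a full head of type $A_i$ at $T_i$. If $i-1\notin I^+(W)$, it gives one of type $A_{i-1}$. Since $A_{i-1}\cap A_i=K$, this and Lemma 3.5 prove (1). The two full heads cannot both exist, since a non-trivial sharp tail would commute with both. This proves (2).

In (3), part (1) shows that $W\not\approx T_i,T_{i+1}$. A non-trivial sharp head at $T_{i+1}$ has type $A_{i+1}$, so it yields a sharp full head of type $A_i$ at $T_i$. All tails of $W$ at $T_i$ commute with it. The other assertion follows by reversing the axis. ∎

The next result says that axes cannot run side by side without meeting.

**Proposition 4.4.** *Let $Z$ be a model on any axis. If $T_a$ is behind $Z$ and $T_b$ is ahead of $Z$, then $Z\approx T_i$ for some $i$.*

*Proof.* Suppose not. We may assume $a<b$. Let $B^-$ and $B^+$ be the two diagonal algebras at $Z$, corresponding to behind and ahead. Say that $i$ has sign $\pm$ if $T_i$ has both a non-trivial sharp head and a non-trivial sharp tail of type $B^\pm$ at $Z$. In that case $T_i$ has no non-trivial head or tail of type $B^\mp$ there, by Lemmas 3.5 and 2.1 and (G3). The index $a$ has sign $-$, and $b$ has sign $+$.

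Let $a<i<b$. Apply Lemma 3.5 to the generating set $A_{i-1}\cup A_i$. By Lemmas 4.1 and 3.4, the resulting non-trivial sharp head at $Z$ is also a head of $T_a$ or of $T_b$. So it has type $B^-$ or $B^+$. The mirror argument gives a sharp tail of one of these types. The two commute, so their types agree, and $i$ has a sign.

After renumbering, $0$ has sign $-$ and $1$ has sign $+$, with $a\le0<b$. Every element of $A_0$ is a head of $Z$ at $T_0$. Otherwise Lemma 3.4 would give a non-trivial common head of $T_0$ and $T_b$ at $Z$. In the same way, using $T_a$, every element of $A_0$ is both a head and a tail of $Z$ at $T_1$.

As $T_1\subset T_0A_0$, the first fact gives $M_{0Z}\subset M_{1Z}$. By Lemma 4.5 below, the second gives $M_{1Z}M_{Z1}\subset J_1^2=J_0J_1$. Now let $pcm$ be a non-trivial sharp head of $T_0$ at $Z$ of type $B^-$, with $c$ a head operator of $T_0$. Then
$$pcmM_{Z1}\subset pcJ_0J_1\subset M_{Z0}M_{01}\subset M_{Z1}.$$
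So it is a head of $T_1$ at $Z$, contradicting the sign of $1$. ∎

**Lemma 4.5.** *Let $I=M_{TZ}M_{ZT}\subset J^k$ with $k\ge1$. Suppose that $\nu\nu^*M_{TZ}\subset M_{TZ}$ and $M_{ZT}\tau_\nu\subset M_{ZT}$ for all words $\nu$ of length $k$. Then $I\subset J^{k+1}$.*

*Proof.* Fix $\nu$, and put $N=M_{ZT}\tau_\nu$ and $\mathfrak n=N\nu^*M_{TZ}$. The left $Z$-module $N$ contains $M_{ZT}\nu$ with finite codimension, and $M_{ZT}\nu\nu^*M_{TZ}\subset Z$. Thus $Z+\mathfrak n$ is a $Z$-invariant $Z$-lattice, and so $\mathfrak n$ is an ideal of $Z$.

Since $M_{TZ}N=I\tau_\nu\subset T\nu$, we have $M_{TZ}\mathfrak nM_{ZT}\subset T\nu T$. If $\mathfrak n\not\subset J_Z$, then $\mathfrak n+J_Z^s=Z$ for all $s$. Hence $I\subset T\nu T+J^s$ for all $s$. This is false, because $I$ contains high powers of a letter whose powers avoid $\nu$. Therefore $\mathfrak n\subset J_Z$.

Suppose that $\nu$ occurs in an element of $I$. Applying $\tau_\nu$ and scaling, we find $\omega\in M_{TZ}N$ with $\omega\equiv\nu$ modulo $J^{k+1}$. Then $\omega(\nu^*\omega)^s\equiv\nu$ as well. But for large $s$ this element lies in $M_{TZ}\mathfrak n^sN\subset J^{k+1}$, a contradiction. ∎

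**Lemma 4.6.** *The image of $\Gamma$ has finite index in the pointwise stabilizer of three consecutive points of $\gamma$. There is $R$ such that two axes sharing $R$ consecutive points coincide.*

*Proof.* The group $\Gamma$ commutes with $h$ and fixes every $T_i$. By Lemmas 4.1 and 4.3, the heads of $T_1$ and $T_{-1}$ at $T$ form the algebras $TA_0$ and $TA_{-1}$. By Lemma 2.2, an outer automorphism fixing the classes of $T_{-1},T_0,T_1$ is therefore linear, and permutes the eigenlines of both $A_0$ and $A_{-1}$. If both permutations are trivial, it is scalar.

Let another axis contain $T_1,\dots,T_R$, and let $h'$ translate it by one step in the same direction as $h$. The elements $h^{-k}h'^k$, $0\le k\le R-3$, fix the classes of $T_1,T_2,T_3$. For large $R$, two of them lie in the same coset $\Gamma s$. Then $h'^r\in h^r\Gamma$ for some $0<r<R$, so the axes coincide. ∎

## 5. Counting relations

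We now bound the number of axes which can separate two given models. For a finitely generated right $Y$-submodule $\Lambda\subset L$, a *relation* is an element of
$$\operatorname{Rel}(\Lambda)=\ker(\Lambda\otimes_KX_Y\to L).$$
This space vanishes if $\Lambda\subset Y$. It is always finite-dimensional, since $\Lambda\cap Y$ has finite codimension in $\Lambda$.

**Lemma 5.1.** *Let $Y$ be behind $T_0$, with generators $w_i$, and let $z\in X_0$ be an eigenvector of $A_0$. Then there are $m_i\in M_{0Y}$, not all in $zL$, with $\sum m_iw_i\in zL$.*

*Proof.* Let $c=mbp$ be a non-trivial sharp tail of $Y$ at $T_0$, and write $zm=\sum m_iw_i$ with $m_i\in M_{0Y}$. If all $m_i\in zL$, then $c(z)=\sum m_i\,b(w_i)\,p\in zL\cap T_0=zT_0$. So $z$ is an eigenvector of every coefficient of $c$. These lie in $A_{-1}$, and so they are scalar by (G2), a contradiction. ∎

For $z\in X_i$, a *$z$-plane* is a two-dimensional subspace of $L$ all of whose non-zero elements have right annihilator $zL$.

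**Lemma 5.2.** *Let $\Lambda\subset L$ be a finitely generated right $T_0$-module with $\operatorname{Rel}(\Lambda)\ne0$. Then $\Lambda M_{0,-3}$ contains a $z$-plane for an eigenvector $z\in X_{-3}$ of $A_{-3}$, or $\Lambda M_{03}$ contains one for an eigenvector $z\in X_3$ of $A_2$.*

*Proof.* For a relation $\rho=\sum\lambda_k\otimes w_k$ and a linear map $v$ of the generating space, put $\rho(v)=\sum\lambda_kv(w_k)$. Thus $\rho(1)=0$.

*One step.* We describe a step from $T_1$ to $T_0$. Let $F\subset L$ be a finitely generated right $T_1$-module without relations. For $0\ne f\in F$, let $\operatorname{ord}f$ be the largest $s$ with $f\in FX_1^s$; this is finite. By (4.1), $F'=FX_0\cong F\otimes_KX_0$ is a finitely generated $T_0$-module without relations, and
$$\operatorname{ord}\sum f_kx_k=\min_k\operatorname{ord}f_k.$$
Let $\rho=\sum\lambda_k\otimes y_k$ be a relation with $\lambda_kX_1\subset F$. Again by (4.1),
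$$\rho_j:=\sum_kq^{jk}\lambda_kx_k=\sum_{k\ne j}\rho(d^{\,j-k})P_k.\tag{5.1}$$
So $\rho_j\otimes x_j$ is a relation with $\rho_jX_0\subset F'$, and the step can be repeated.

Suppose that the $n-1$ coefficients $f_k=\rho(d^{\,j-k})$ are non-zero and of equal order. Then the initial forms of the $f_kx_k$ are linearly independent and of equal degree. As $F'$ has no relations, the $f_kx_k$ are right independent over $T_0$. In this case $\rho_j$ has right annihilator $x_jL$.

*The starting relation.* Replacing $\Lambda$ by some $\Lambda J_0^s$, we may assume that $F=\Lambda J_0$ has no relations while $\Lambda$ has some. If every relation vanishes on $A_0$, there is one of the form $\lambda\otimes x_k\ne0$. It does not vanish on $A_{-1}$, since $A_{-1}x_k=X_0$. So, reversing the axis if necessary, we have a relation $\rho$ with $\rho(A_{-1})\ne0$.

*Three steps.* We now descend to $T_{-3}$, marking the data of the three steps by zero, one and two primes. As $1,d,\dots,d^{n-1}$ span the diagonal algebra, $\rho_n=\sum f_kP_k$ is non-zero. Let $o=\min\operatorname{ord}f_k$.

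Put $\sigma=\rho_n\otimes x_n$. By (G2), $\sigma(d'^s)$ has order $o$ for $0<|s|<n$. So $\sigma_j=\sum_{k\ne j}f_{jk}P'_k$, with every $f_{jk}$ of order $o$. We set $f_{jj}=0$.

For $(c_1,c_2)\ne0$, put $\kappa=c_1\sigma_1\otimes x'_1+c_2\sigma_2\otimes x'_2$. The coefficient of $x'_k$ in $\kappa(d''^s)$ is $c_1e_{k1}f_{1k}+c_2e_{k2}f_{2k}$, where the matrix entries $e_{kj}$ are non-zero by (G2). Taking $k=1$ or $k=2$ shows that $\kappa(d''^s)$ has order exactly $o$ for $0<|s|<n$. So $\kappa_1$ has right annihilator $x''_1L$. It depends linearly on $(c_1,c_2)$. ∎

For a model $W$ on a numbered axis, let $W^{+s}$ be the model $s$ places further ahead.

**Proposition 5.3.** *Let $W_0,\dots,W_r$ be models on numbered axes, and let $W$ be behind $W_r$. Suppose that for $1\le k\le r$, the model $W_k^{+3}$ is behind $W_{k-1}$, and $W_{k-1}$ is ahead of $W_k^{+6}$. Then $r$ is bounded in terms of $W$, $W_0$ and the axis of $W_0$.*

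*Proof.* Call an eigenvector of $A_i$ in $X_i$ a forward vector. Fix a forward vector $z_0$ at $W_0$. We construct forward vectors $z_k$ at $W_k$, and planes $V_k\subset M_{W_{k-1}W_k}$, such that each non-zero $v\in V_k$ induces an injection
$$L/z_kL\longrightarrow L/z_{k-1}L.$$

Write $Z=W_{k-1}$, and number the next axis so that $W_k=T_{-3}$. Let $e_{k-1}\in\operatorname{End}(X_Z)$ be an idempotent with kernel $Kz_{k-1}$. By Lemma 5.1, $\Lambda=e_{k-1}M_{Z0}$ has a non-zero relation.

The second alternative of Lemma 5.2 is impossible. Indeed, $Z$ is ahead of $T_3$, so Lemma 5.1 for the reversed axis would give a non-zero relation in
$$\Lambda M_{03}M_{3Z}\subset e_{k-1}J_Z\subset Z.$$
So the first alternative holds. We lift its plane linearly to $V_k\subset M_{Z,-3}$.

Finally, take $m_i$ and $w_i$ from Lemma 5.1 for $W_r$, $z_r$ and $W$. The linear map
$$V_1\otimes\dots\otimes V_r\to\operatorname{Rel}(e_0M_{W_0W}),\qquad v_1\otimes\dots\otimes v_r\mapsto\sum_ie_0v_1\cdots v_rm_i\otimes w_i$$
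kills no non-zero decomposable tensor. Its projectivized kernel therefore misses the $r$-dimensional Segre variety. Since $K$ is algebraically closed, $r<\dim\operatorname{Rel}(e_0M_{W_0W})$. ∎

## 6. The action on a quasi-tree

If $I^-(W)=\mathbb Z$, then the models $W_k=T_{-8k}$ contradict Proposition 5.3. Similarly $I^+(W)\ne\mathbb Z$. By Lemma 4.3,
$$\pi_\gamma(W)=[\max I^+(W),\ \min I^-(W)]$$
is a non-empty interval of length at most $3$. We regard each axis as a copy of $\mathbb R$, and put $\pi_\gamma(\delta)=\bigcup_{W\in\delta}\pi_\gamma(W)$. These projections are equivariant, because $i\in I^\pm(W)$ means that every head of $W$ at $T_i$ is a head of $T_{i\pm1}$.

**Proposition 6.1.** *The axes satisfy* (P0)–(P2).

*Proof.* (P0). If $\pi_\gamma(\delta)$ has large diameter, then many consecutive points of $\gamma$ have one point of $\delta$ behind them and another ahead. They lie on $\delta$ by Proposition 4.4. Lemma 4.6 then gives $\gamma=\delta$.

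(P1). Take $W\in\eta$, and suppose that $d_\gamma(\delta,\eta)$ is large. Reversing $\gamma$ if necessary, we find $i$ strictly below $\pi_\gamma(W)$ and strictly above $\pi_\gamma(\delta)$. A non-trivial head of $W$ at $T_i$ is then not a head of any $Z\in\delta$. By Lemma 3.4, $W$ and $T_i$ have a common non-trivial head at every $Z\in\delta$. So on $\delta$ the sets $I^\pm(W)$ and $I^\mp(T_i)$ are disjoint, and $\pi_\delta(W)$ meets $\pi_\delta(T_i)$. By (P0), $d_\delta(\gamma,\eta)$ is uniformly bounded.

(P2). Let $\xi\ge10$ be a constant for (P0) and (P1). Consider $r$ axes $\eta$ with $d_\eta(\delta,\delta')>10\xi$. By (P1), any two of them can be labelled $\eta,\eta'$ so that
$$d_\eta(\eta',\delta')\le\xi\quad\text{and}\quad d_{\eta'}(\delta,\eta)\le\xi.$$
A finite tournament has a Hamiltonian path. So we may list the axes as $\eta_1,\dots,\eta_r$, with each consecutive pair related in this way.

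Put $\eta_0=\delta$ and $\eta_{r+1}=\delta'$. On $\eta_k$, the projections of $\eta_{k-1}$ and $\eta_{k+1}$ are at least $8\xi$ apart. Number $\eta_k$ so that the former lies ahead, and choose $W_k$ midway between them. By (P1), $d_\delta(\eta_1,\delta')\le\xi$. So there is $W_0\in\delta$, depending only on $\delta$ and $\delta'$, with all of $\eta_1$ behind it. Proposition 5.3, applied with a fixed $W\in\delta'$, now bounds $r$. All three axioms hold with the constant $10\xi$. ∎

Since $\Gamma$ fixes $\gamma$ pointwise, we need one more automorphism. Put
$$w=1-P_1-x_2P_1x_2^*+x_2P_1+P_1x_2^*,\qquad f(x_1)=x_1w,\quad f(x_j)=x_j\quad(j>1).$$
Then $w^2=1$ and $f(w)=w$, so $f$ is a polynomial automorphism of order two. For $n=2$ it is the automorphism from [CHS] discussed in [JSS, Example 7.2].

**Proposition 6.2.** *Every subgroup of $\operatorname{Out}(L)$ containing $h$ and $f$ is acylindrically hyperbolic.*

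*Proof.* Let $L$ act on the span of the infinite words. A monomial $\mu\nu^*$ of degree $k\ge1$ fixes at most one word. Summing the diagonal entries of the degree $k$ component therefore defines a trace $\operatorname{tr}_k$ on $L$. We have $\operatorname{tr}_1f(x_2)=\operatorname{tr}_2f(x_1)=1$.

If $f\beta_z=\beta_{z'}f$ in $\operatorname{Out}(L)$ for scalars $z,z'$, these traces give $z=z'$ and $z=z'^2$. Hence $\Gamma$ embeds in $\operatorname{Out}(L)$, and $\Gamma\cap f\Gamma f^{-1}=1$. By Lemma 4.6, the axis $\gamma'=f\gamma$ differs from $\gamma$. The common stabilizer $S$ of $\gamma$ and $\gamma'$ preserves their bounded projections. So it is virtually contained in $\Gamma\cap f\Gamma f^{-1}$, and is finite.

Consider the quasi-tree of Theorem 2.3, with a base point $o$. The elements $h$ and $h'=fhf^{-1}$ translate $\gamma$ and $\gamma'$, and are independent loxodromics. So the subgroup is not virtually cyclic. For large $N$, the element $k=h^Nh'^N$ is loxodromic. The geodesic $\sigma_j=[k^{-j}o,k^jo]$ stays uniformly close to a segment of $\gamma$ and to a segment of $\gamma'$, each of length $N-O(1)$ and starting near $o$. The constants do not depend on $N$ or $j$.

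Given $\varepsilon$, take $j$ large, and let $s$ move both ends of $\sigma_j$ by at most $\varepsilon$. Since quadrilaterals are thin, $s\gamma$ and $s\gamma'$ also stay uniformly close to $\sigma_j$ for length $N-O(1)$, with constants independent of $\varepsilon$. Distinct lines have uniformly bounded projections. So, if $N$ was chosen large enough, only finitely many lines follow $\sigma_j$ for this long. Thus $s$ lies in one of finitely many cosets of $S$, and $k$ is WPD. ∎

**Theorem 6.3.** *For every $n\ge2$ and every infinite field $K$, the group $\operatorname{Out}(L_K(1,n))$ is acylindrically hyperbolic.*

*Proof.* If $\alpha$ becomes inner over $\overline K$, the solutions $u$ of the equations $ux=\alpha(x)u$, $x\in L$, form a line spanned by a unit. This line is defined over $K$, so $\alpha$ is inner. Thus $\operatorname{Out}(L_K)$ embeds in $\operatorname{Out}(L_{\overline K})$. Since $K$ is infinite, $q$ and $g$ can be chosen over $K$. Now apply Proposition 6.2. ∎

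We turn to $C^*$-algebras. Let $\operatorname{Out}_{\rm alg}(\mathcal O_n)\subset\operatorname{Out}(\mathcal O_n)$ be the image of the $*$-automorphisms of $L=L_{\mathbb C}(1,n)$.

**Lemma 6.4.** *A $*$-automorphism $\alpha$ of $L$ is inner in $\mathcal O_n$ if and only if it is inner in $L$.*

*Proof.* If $\alpha=\operatorname{Ad}v$ with $v\in L$, then $v^*v$ is central, so a multiple of $v$ is unitary.

Conversely, let $\alpha=\operatorname{Ad}u$ with $u\in\mathcal O_n$ unitary. Choose $c$ with $\alpha^{\pm1}(T)J^c\subset T$, and let $|\mu|=c$. By Proposition 3.2(3), the isometries $\alpha(x_i^k)\mu$ lie in arbitrarily high powers of $J$ as $k\to\infty$. Approximating $u^*$ by elements of $L$, we see that the distance from $x_i^ku^*\mu=u^*\alpha(x_i^k)\mu$ to $T$ tends to zero. Hence $u^*\mu$ lies in the closure of $T+\mathbb C[x_i^*]$ for $i=1,2$.

So the degree $s$ Fourier component of $u^*\mu$ for the gauge action vanishes if $s<0$, and lies in $X^s$ otherwise. The same holds for $u\mu$. Therefore $u$ has components only in degrees $|s|\le c$, and each of them belongs to $L$. ∎

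**Theorem 6.5.** *For every $n\ge2$, the group $\operatorname{Out}_{\rm alg}(\mathcal O_n)$ is acylindrically hyperbolic.*

*Proof.* By Lemma 6.4, it embeds in $\operatorname{Out}(L)$, and it contains $f$. Since $U(1)\times U(n)$ is Zariski dense in $\mathbb C^\times\times GL_n(\mathbb C)$, we may choose $h$ to be a $*$-automorphism. Proposition 6.2 applies. ∎

Every acylindrically hyperbolic group is SQ-universal and has a non-trivial free normal subgroup [DGO]. Its infinite normal subgroups are again acylindrically hyperbolic [Os, Corollary 1.5]. This gives the following.

**Corollary 6.6.** *Let $G$ be one of the groups in Theorems 6.3 and 6.5. Then $G$ has a non-trivial free normal subgroup, and every countable group embeds in a quotient of $G$. No infinite subnormal subgroup of $G$ is simple.*

## 7. The case of two generators

Now let $n=2$, with $K$ arbitrary, and let $\mathcal D=\operatorname{span}\{\mu\mu^*\}$ be the diagonal. Let $\mathcal N\subset\operatorname{Out}(L)$ be the image of the automorphisms $\alpha$ with $\alpha(\mathcal D)=\mathcal D$. It contains the polynomial automorphisms and the group $H$ of monomial matrices. A unit normalizing $T$ lies in $M_{TT}=T$, together with its inverse, and so is scalar. In particular, $GL_2(K)$ embeds in $\operatorname{Out}(L)$.

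**Theorem 7.1.** *The natural map $\mathcal N*_HGL_2(K)\to\operatorname{Out}(L_K(1,2))$ is injective. In its image, the stabilizer of the class of $T$ is $GL_2(K)$.*

*Proof.* Commutation is transitive on non-scalar $2\times2$ matrices. Let $Z\not\approx Y$. By Lemmas 2.1 and 3.5, the longest non-scalar coefficients of all heads and tails of $Z$ at $Y$ lie in a single maximal commutative subalgebra. Call it the *direction* of $Z$ at $Y$.

Let $\alpha$ represent an element of $\mathcal N\setminus H$, and put $Z=\alpha(T)$. We claim that $Z\not\approx T$, and that the direction of $Z$ at $T$ is $A$. We use that $\mathcal DT\subset\bigoplus_\mu\mu\mathcal D$, and that every head operator in this space has type $A$.

Suppose that $\alpha=\operatorname{Ad}u\circ\phi$ with $\phi(T)=T$. For a long word $\mu$ we have $t=u\phi(\mu)\in T$. For $v\in A$, the head operator $t\phi(v)=\alpha(\mu v\mu^*)t$ has type $A$. So $\phi(A)\subset TA$, and Lemma 2.2 gives $\phi\in H$. Hence $Z\not\approx T$.

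Let $k$ be largest with $M_{ZT}M_{TZ}\subset J_Z^k$. By Lemma 4.5, there is a $Z$-word $\nu$ of length $k$ such that $\nu\nu^*$ does not preserve $M_{ZT}$, or $\tau_\nu$ does not preserve $M_{TZ}$. Here the star is that of the model $Z$, so $\nu\nu^*\in\mathcal D$.

In the first case, Lemma 3.4 gives a non-trivial head $p\nu\nu^*m$. After multiplying on the left by a long word, we may assume that $p$ is a combination of $Z$-words lying in $M_{TZ}$. The head then lies in $\mathcal DT$, so it has type $A$.

In the second case, we get a non-trivial tail $b=m\tau_\nu p$. For a long $T$-word $t$, the element $tm$ is a combination of long $Z$-words. It is killed by $1-tt^*\in\mathcal D$, and hence so is each of these words. Since $\tau_\nu$ only discards some of them, $b(t)\in tT$. So $b$ has type $A$, and the claim follows.

Now consider $g_0\alpha_1g_1\cdots\alpha_rg_r$, with $r\ge1$, all $\alpha_k\in\mathcal N\setminus H$, and $g_k\notin H$ for $0<k<r$. Put $Y_k=g_0\alpha_1\cdots\alpha_k(T)$. By the claim, $Y_{k-1}$ and $Y_{k+1}$ have different directions at $Y_k$.

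Suppose inductively that $Y_0\not\approx Y_k$, and that $Y_0$ has the same direction at $Y_k$ as $Y_{k-1}$. A non-trivial head of $Y_0$ at $Y_k$ is then not a head of $Y_{k+1}$. By Lemma 3.4, $Y_0$ and $Y_k$ have a common non-trivial head at $Y_{k+1}$, which continues the induction. Thus $Y_r\not\approx T$, and both assertions follow. ∎

## 8. Examples

**Example 8.1.** For $n=2$ and $K=\mathbb C$, conditions (G1)–(G3) hold with
$$q=i,\qquad g=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix}.$$
So $h$ is the product of a Bogolubov automorphism of $\mathcal O_2$ and an element of Cuntz's maximal torus. Every subgroup of $\operatorname{Out}_{\rm alg}(\mathcal O_2)$ containing $h$ and the polynomial involution $f$ is acylindrically hyperbolic.

**Example 8.2.** The automorphism $x_1\mapsto x_1$, $x_2\mapsto x_2+x_1^2$ of $L_K(1,2)$ preserves $T$. Its outer class is not linear, since only scalars normalize $T$. By Theorem 7.1, it is not a product of inner, linear and diagonal-preserving automorphisms.
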